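\documentclass[11pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\title[Non-vanishing in the Hecke algebra of $(\Sy_{2n},\B_n)$]{Non-vanishing of the structure coefficients of the Hecke algebra of $(\Sy_{2n},\B_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\paragraph{Abstract.} We find the asymptotic threshold for the non-vanishing of the structure coefficients of the Hecke algebra of $(\Sy_{2n},\B_n)$. For $n$ large, the coefficient indexed by three partitions of $n$ is positive as soon as they have at most $(1-\eps)n$ parts in total, whereas it can vanish with $n+3$ parts. There is no parity condition, and the three partitions are the degree profile of a non-orientable hypermap. As a consequence, we obtain the optimal exponent for covering $\Sy_{2n}$ by a product of three double cosets. The proof combines a rooted character estimate with a gluing construction.

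\section{Introduction}

The structure coefficients of the center of $\mathbb{C}[\Sy_n]$ count factorizations $\sigma_1\sigma_2\sigma_3=1$ with prescribed cycle-types. No usable formula is known for them, and it is already hard to decide which of them are non-zero. Up to a transitivity condition, this is the Hurwitz existence problem for three branch points \cite{EKS}. It is solved when one partition is a hook \cite{Bo} or has two parts \cite{BP}, and, by a recent preprint of Song, Wen and Zhang \cite{SWZ}, when $n$ is prime. Larsen and Shalev \cite{LaSh} treat permutations with few short cycles. Dona \cite{Do} treats even permutations with at most $\delta n$ cycles, for a small unspecified $\delta$.

This paper is about the Hecke algebra of $(\Sy_{2n},\B_n)$, where $\B_n$ is the hyperoctahedral group \cite{Ja}. Its structure coefficients count hypermaps on all surfaces, orientable or not \cite{GJb}. Tout \cite{To} described their dependence on $n$ when parts equal to $1$ are added to fixed partitions, in the manner of \cite{FH,IK}; see also \cite{DF}. Goulden and Jackson \cite{GJa} interpolated between the two algebras by polynomials in a parameter $b$, conjectured to have non-negative integer coefficients. Integrality \cite{BD} and the positivity of some marginal sums \cite{CD} are known. These works do not say when a coefficient is non-zero. The results on permutations quoted above produce orientable surfaces, so they say nothing when the Euler characteristic is odd.

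We prove that a negative Euler characteristic is enough, up to an error $o(n)$: if $\ell(\lambda)+\ell(\mu)+\ell(\nu)\leq(1-\eps)n$ and $n$ is large, then the coefficient indexed by $\lambda,\mu,\nu$ is positive. Nothing else is assumed on the partitions. When the parts are bounded, $\eps n$ can be replaced by a constant.

Some ingredients come from earlier work. Removing small components before applying character bounds is an idea from the study of squares of conjugacy classes \cite{LaSh,KLMS}. Cutting cycles and joining them again by transpositions is used in \cite{EKS,Do}. The traces of Section \ref{sec:char} are Strahov's generalized characters \cite{St}. The new steps are a rooted version of the Larsen--Shalev estimate, which lets us insert a cross-cap, and a gluing construction that modifies a hypermap \emph{at every point}, so that its adjacencies need not be known.

The result has limits. Our hypermaps need not be connected, which is the right setting for structure coefficients. The constants are not effective. For unbounded parts we do not settle the window in which the number of parts is $n-o(n)$. We do not prove the positivity conjecture of Goulden and Jackson.

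Section \ref{sec:def} contains the definitions and the statements. Section \ref{sec:ops} introduces operations on hypermaps and the basic building blocks. Sections \ref{sec:char} and \ref{sec:long} treat the two main cases, which are assembled in Section \ref{sec:proof}. Section \ref{sec:cover} gives the application to products of double cosets.

\section{Definitions and statement of the main result}\label{sec:def}

\subsection{Partitions}
We write $\ell(\lambda)$ for the number of parts of $\lambda$ and $m_d(\lambda)$ for the number of parts equal to $d$. A \emph{hook} is a partition $(k,1^j)$ with $k\geq 2$ and $j\geq0$. A \emph{datum} of size $n$ is a triple $D=(\lambda^1,\lambda^2,\lambda^3)$ of partitions of $n$. The indices $1,2,3$ are called \emph{colours}, and we set
$$\chi(D)=\ell(\lambda^1)+\ell(\lambda^2)+\ell(\lambda^3)-n.$$
The union of two data is taken colour by colour, and $\chi$ is additive.

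\subsection{Matchings and hypermaps}
A \emph{matching} is an involution without fixed points. A \emph{hypermap} of size $n$ is a triple $(\delta_1,\delta_2,\delta_3)$ of matchings of a set of $2n$ \emph{points}. For $\{i,j,k\}=\{1,2,3\}$, its \emph{$i$-vertices} are the orbits of $\langle\delta_j,\delta_k\rangle$. The $3$-vertices are also called \emph{faces}. The \emph{degree} of a vertex is half its cardinality. The degrees form a datum, the \emph{type} of the hypermap.

A hypermap is \emph{connected}, respectively \emph{orientable}, if the cubic graph $\delta_1\cup\delta_2\cup\delta_3$ is connected, respectively bipartite. The number $\chi$ is the Euler characteristic of the associated closed surface, so $\chi\leq2$ for a connected hypermap. A datum is \emph{realizable} if it is the type of a hypermap. This property is invariant under permutations of the colours and is preserved by unions.

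Let $\sigma_1,\sigma_2,\sigma_3$ be permutations of a set $X$ with $\sigma_1\sigma_2\sigma_3=1$, and let $\hat X$ be a copy of $X$. Define matchings of $X\sqcup\hat X$ by
$$\delta_1x=\widehat{\sigma_1\sigma_2x},\qquad\delta_2x=\hat x,\qquad\delta_3x=\widehat{\sigma_1x}.$$
This is an orientable hypermap whose $i$-vertices meet $X$ along the cycles of $\sigma_i$. We say that its type is \emph{realized by permutations}.

\subsection{The Hecke algebra of $(\Sy_{2n},\B_n)$}
The $\B_n$-double cosets of $\Sy_{2n}$ are indexed by partitions of $n$ through the coset-type \cite[VII.2]{Ma}. We denote by $K_\lambda$ both a double coset and its sum in $\mathbb{C}[\Sy_{2n}]$. The structure coefficients are defined by
$$K_\lambda\cdot K_\mu=\sum_{\nu\vdash n}\alpha_{\lambda\mu}^{\nu}K_\nu.$$
In the notation of \cite{To}, the parts equal to $1$ are omitted from the indices. Fix two matchings $\delta_1,\delta_2$ whose common orbits have degrees $\nu$. Then $\alpha_{\lambda\mu}^\nu/(2^nn!)$ is the number of matchings $\delta_3$ such that $(\delta_1,\delta_2,\delta_3)$ has type $(\lambda,\mu,\nu)$, see \cite{GJa,GJb}. Hence $\alpha_{\lambda\mu}^\nu>0$ if and only if $(\lambda,\mu,\nu)$ is realizable.

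\subsection{Main result}
\begin{theorem}\label{main}
For every $\eps>0$ there is $n_0$ with the following property. If $n\geq n_0$ and $\lambda,\mu,\nu\vdash n$ satisfy
$$\ell(\lambda)+\ell(\mu)+\ell(\nu)\leq(1-\eps)n,$$
then $(\lambda,\mu,\nu)$ is the type of a non-orientable hypermap. In particular $\alpha_{\lambda\mu}^\nu>0$.
\end{theorem}

\begin{theorem}\label{bounded}
For every $k$ there is a constant $c_k$ such that the same conclusion holds whenever all parts are at most $k$ and $\ell(\lambda)+\ell(\mu)+\ell(\nu)\leq n-c_k$.
\end{theorem}

\begin{ex}
If $\nu=(n)$, every hypermap of type $(\lambda,\mu,\nu)$ is connected. So $\alpha_{\lambda\mu}^{(n)}=0$ as soon as the three partitions have $n+3$ parts or more. Thus $1-\eps$ cannot be replaced by $1+\eps$ in Theorem \ref{main}.
\end{ex}

The Goulden--Jackson polynomial $c_{\lambda\mu}^\nu(b)$ counts all the matchings $\delta_3$ above at $b=1$, and those compatible with a fixed bipartition of $\delta_1\cup\delta_2$ at $b=0$ \cite{GJa}. In the range of either theorem it therefore satisfies $c_{\lambda\mu}^\nu(1)>c_{\lambda\mu}^\nu(0)\geq0$.

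\subsection{Major steps of the proof}
We consider a sequence of counterexamples. Removing a realizable sub-datum with $\chi\geq0$ leaves a counterexample, and Lemma \ref{small} supplies enough such sub-data to leave only two cases.
\begin{enumerate}
\item Apart from boundedly many exceptions, the parts of colour $i$ are at least $a_i$, where $\sum 1/a_i<1$. Here we use characters.
\item In one colour, each part larger than $1$ has bounded multiplicity. Here we glue many bounded hypermaps onto a large one provided by the first case.
\end{enumerate}

\section{Operations and building blocks}\label{sec:ops}

\subsection{Gluing}
We use three kinds of operations on a hypermap, which will usually be a disjoint union. Each of them \emph{joins} some pairs of vertices.
\begin{itemize}
\item For $i\in\{1,2\}$, the \emph{$i$-link} $(p,q)$ joins the $i$-vertices of the points $p$ and $q$, and also their faces.
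\item For $q\notin\{p,\delta_3p\}$, the \emph{slit} $(p,q)$ joins the faces of $p$ and $q$, and also the faces of $\delta_3p$ and $\delta_3q$.
\item The \emph{twist} at $p$ joins the faces of $p$ and $\delta_3p$.
\end{itemize}

\begin{lem}\label{glue}
Consider a list of operations such that, in each colour, the joins form a forest on the set of vertices, without loops or multiple edges. Then there is a hypermap whose degrees are the sums of the degrees over the trees of these forests. If the list contains a twist, it can be chosen non-orientable.
\end{lem}
\begin{proof}
Suppose that $p$ and $q$ lie in different orbits of two matchings $\delta,\delta'$. Conjugating $\delta$ by $(p\ q)$ opens these two alternating cycles and reconnects them into one. The other orbits are unchanged. We call this a switch. By the forest hypothesis, every switch below is applied to two different orbits.

We first perform the links. A $1$-link is a switch of $\delta_2$, and a $2$-link is a switch of $\delta_1$. Each has the announced effect and leaves the remaining colour unchanged.

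We then perform the slits, and finally the twists, by conjugating $\delta_1$ by $(p\ q)(\delta_3p\ \,\delta_3q)$ and by $(p\ \,\delta_3p)$ respectively. These permutations commute with $\delta_3$, which is never modified. So the degrees of the $2$-vertices do not change, and the $1$-vertices are not affected. On the faces, a slit acts as two switches and a twist as one.

Suppose that the last operation is a twist at $p$. Just before it, the face of $p$ contains a path of odd length from $p$ to $\delta_1p$ that starts and ends with $\delta_2$. After the twist, the end of this path is adjacent to $\delta_3p$, which is adjacent to $p$. This is an odd cycle.
\end{proof}

\subsection{Hooks}
We use the following theorem of Boccara \cite{Bo}; see also the introduction of \cite{SX}.

\begin{theorem}[Boccara]\label{boccara}
If one partition of $D$ is a hook and $\chi(D)\leq0$ is even, then $D$ is realized by permutations generating a transitive group.
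\end{theorem}

\begin{lem}\label{hook}
If $\lambda^3=(k,1^j)$ is a hook and $\chi(D)\leq0$, then $D$ is the type of a connected hypermap. In such a hypermap, every $1$-vertex and every $2$-vertex meets the \emph{long face}, of degree $k$. If $j\geq1$, there is a point $p$ in the long face such that $\delta_3p$ lies in a face of degree $1$.
\end{lem}
\begin{proof}
Consider a connected hypermap of this type. On a face of degree $1$ we have $\delta_1=\delta_2$. So a $1$-vertex or $2$-vertex avoiding the long face would be stable under the three matchings, which is impossible. Likewise the long face is not stable under $\delta_3$ if $j\geq1$.

It remains to prove existence when $\chi(D)$ is odd. In that case $\chi(D)\leq-1$, which forces $k\geq4$. Apply Theorem \ref{boccara} with $\lambda^3$ replaced by $(k-1,1^{j+1})$, and twist at a point $p$ as above. The twist unites two faces and does not change $\delta_3$, so the result is connected.
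\end{proof}

\subsection{Components of non-negative Euler characteristic}
We need the genus zero case of \cite[Theorem 1.1]{SWZ}.

\begin{theorem}[Song--Wen--Zhang]\label{prime}
Let $p$ be a prime and let $D$ be a datum of size $p$ with $\chi(D)=2$, none of whose partitions is $(1^p)$. Then there is a rational function of degree $p$, branched only over $0,1,\infty$, whose ramification over these points is $D$.
\end{theorem}

\begin{lem}\label{small}
Let $a,b,c\geq2$. There is a non-empty realizable datum with $\chi\geq0$ in which all parts of colour $2$ equal $b$, all parts of colour $3$ equal $c$, and
\begin{enumerate}
\item all parts of colour $1$ equal $a$, if $1/a+1/b+1/c\geq1$;
\item all parts of colour $1$ equal $1$ or $a$, if $1/a+1/b+1/c<1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) There is a finite group $G$ with elements of orders $a,b,c$ and product $1$. We take the triangle group itself in the spherical cases, and $\mathbb{Z}/3$, $\mathbb{Z}/4$, $\mathbb{Z}/6$ in the Euclidean cases. The regular action gives $\chi=|G|(1/a+1/b+1/c-1)\geq0$.

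(2) Put $e=bc(a-1)$. For a prime $p\equiv1\pmod e$, set
$$m=\frac{p-1}{a-1}\Big(\frac1b+\frac1c\Big),\qquad h=p-ma.$$
Then $m$ is an integer. Since $1/b+1/c<(a-1)/a$, the number $h$ tends to infinity with $p$. By Dirichlet's theorem we may choose $p$ with $h\geq b+c$. The datum
$$\big((a^m,1^h),\ (b^{(p-1)/b},1),\ (c^{(p-1)/c},1)\big)$$
has $\chi=2$. Let $f$ be a rational function given by Theorem \ref{prime}.

Put $l=(b+c)(a-1)+1$. As $b+c<bc$, we have $l\leq e$. The datum $((l,1^{e-l}),(b^{e/b}),(c^{e/c}))$ has $\chi=0$, so Theorem \ref{boccara} realizes it by permutations. An $l$-cycle is a product of $b+c$ cycles of length $a$. By Riemann's existence theorem, there is a branched cover $\phi$ of the sphere by a torus, of degree $e$, with the following branching:
\begin{itemize}
\item type $(a,1^{e-a})$ over $b+c$ of the simple zeros of $f$;
\item type $(b^{e/b})$ over the simple point of $f^{-1}(1)$;
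\item type $(c^{e/c})$ over the simple pole of $f$.
\end{itemize}
The monodromy of $f\circ\phi$ realizes a datum of the required form, with $\chi=0$.
\end{proof}

\section{Data with few small parts}\label{sec:char}

We denote by $\psi^\rho$ the irreducible character indexed by $\rho$ and by $d_\rho$ its degree. We use three known estimates.
\begin{enumerate}
\item[(E1)] Fix $a$, $C$ and $\theta>1/a$. If $n$ is large and $\sigma\in\Sy_n$ has at most $C$ cycles shorter than $a$, then $|\psi^\rho(\sigma)|\leq d_\rho^{\theta}$ for all $\rho$ \cite[Theorem 1.2]{LaSh}.
\item[(E2)] For fixed $s>0$, we have $\sum_{\rho\vdash n}d_\rho^{-s}=2+o(1)$ \cite[Theorem 1.1]{LiSh}.
\item[(E3)] For every $B$ there is $L$ such that, for $n$ large, $d_\rho<n^B$ implies that the first row or the first column of $\rho$ has length at least $n-L$ \cite{Ra}. If $l=n-\rho_1$ is bounded, then $d_\rho$ has order $n^l$ by the hook formula.
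\end{enumerate}

\begin{prop}\label{rooted}
Fix $C$ and integers $a_1,a_2,a_3\geq2$ with $\sum1/a_i<1$. Let $D$ be a datum of sufficiently large size $n$, with $\chi(D)$ even, such that each $\lambda^i$ has at most $C$ parts smaller than $a_i$.
\begin{enumerate}
\item The datum $D$ is realized by permutations $\sigma_1,\sigma_2,\sigma_3$.
\item If each $\lambda^i$ has a part equal to $a_i-1$, we can require that, for each $i$, the point $n$ lies in a cycle of length $a_i-1$ of $\sigma_i$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $\theta_i>1/a_i$ with $s=1-\sum\theta_i>0$. Let $\tau_i\in\Sy_n$ have cycle-type $\lambda^i$. The product of the signs of the $\tau_i$ is $1$, because $\chi(D)$ is even.

(1) This is the argument of \cite{LiSh,LaSh}. By the Frobenius formula, the number of solutions is a positive multiple of $\sum_\rho\psi^\rho(\tau_1)\psi^\rho(\tau_2)\psi^\rho(\tau_3)/d_\rho$. The two linear characters contribute $2$. The others contribute $o(1)$ by (E1) and (E2).

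(2) Put $j=a_i-1$ and choose $\tau_i=\tau_i'\,s_{n-1}\cdots s_{n-j+1}$, where $s_k=(k\ \,k+1)$ and $\tau_i'\in\Sy_{n-j}$. Let $\bar\tau_i$ be the average of the conjugates of $\tau_i$ under $\Sy_{n-1}$. It suffices to show that the identity appears in $\bar\tau_1\bar\tau_2\bar\tau_3$.

The restriction of the representation $\rho$ to $\Sy_{n-1}$ is multiplicity-free. So $\bar\tau_i$ acts on its constituent $\mu$ by a scalar, which we write $\gamma_i(\rho,\mu)/d_\mu$. The coefficient of the identity is $\frac1{n!}\sum t_{\rho\mu}$, where the sum runs over $\rho\vdash n$ and $\mu\vdash n-1$ with $\mu\subset\rho$, and
$$t_{\rho\mu}=\frac{d_\rho}{d_\mu^2}\,\gamma_1(\rho,\mu)\gamma_2(\rho,\mu)\gamma_3(\rho,\mu).$$
The two linear characters contribute $2$ to $\sum t_{\rho\mu}$. We show that the other terms contribute $o(1)$.

In Young's orthogonal form, a diagonal entry of $s_{n-1}\cdots s_{n-j+1}$ is the product of the corresponding diagonal entries of its factors \cite{OV}. Therefore
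\begin{equation}\label{gamma}
\gamma_i(\rho,\mu)=\sum\psi^\kappa(\tau_i')\prod_{k=n-j+1}^{n-1}\frac1{c_{k+1}-c_k}.
\end{equation}
The sum runs over the chains of diagrams $\kappa=\kappa_{n-j}\subset\cdots\subset\kappa_{n-1}\subset\kappa_n=\rho$ with $|\kappa_k|=k$ and $\kappa_{n-1}=\mu$, and $c_k$ is the content of the box $\kappa_k/\kappa_{k-1}$. By (E1), $|\psi^\kappa(\tau_i')|\leq d_\kappa^{\theta_i}\leq d_\mu^{\theta_i}$.

There are at most $n^{a_i}$ chains, and $d_\rho\leq nd_\mu$. Hence $|t_{\rho\mu}|\leq n^{1+a_1+a_2+a_3}d_\mu^{-s}$. For a large enough constant $B$, the terms with $d_\mu\geq n^B$ are thus at most $n^{-2}d_\mu^{-s/2}$. Each $\mu$ lies in at most $n$ diagrams $\rho$, so these terms sum to $o(1)$ by (E2).

By (E3), boundedly many terms remain. Up to transposing the diagrams, they have $\rho_1=n-O(1)$ and $\rho\neq(n)$. The number of chains in \eqref{gamma} is then bounded.

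If the box $\rho/\mu$ is in the first row, then $d_\rho=O(d_\mu)$ and $d_\mu\to\infty$. So $t_{\rho\mu}=O(d_\mu^{-s})=o(1)$.

Suppose that $\rho/\mu$ is not in the first row. If a chain has a box in the first row, then two consecutive contents differ by $n-O(1)$, and its term in \eqref{gamma} is $O(d_\mu^{\theta_i}/n)$. Otherwise $d_\kappa=O(d_\mu n^{-(a_i-2)})$, and its term is $O(d_\mu^{\theta_i}n^{-(a_i-2)\theta_i})$. In both cases the term is $O(d_\mu^{\theta_i}n^{-1+2/a_i})$. Consequently
$$t_{\rho\mu}=O\big(n\,d_\mu^{-s}\,n^{-3+2\sum1/a_i}\big)=O\big(n^{-2(1-\sum1/a_i)}\big)=o(1).\qedhere$$
\end{proof}

The second part allows us to remove the parity condition.

\begin{cor}\label{anyparity}
Fix $C$ and $a_1,a_2,a_3$ as above. If $D$ has sufficiently large size, and each $\lambda^i$ has a part equal to $a_i$ and at most $C$ parts smaller than $a_i$, then $D$ is realizable.
\end{cor}
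\begin{proof}
We may assume that $\chi(D)$ is odd. In each colour, replace one part $a_i$ by $a_i-1$. This increases $\chi$ by $1$. By Proposition \ref{rooted}(2), the new datum is the type of a hypermap with a point $p$ whose $i$-vertex has degree $a_i-1$ for every $i$.

Add two points $q,q'$, matched together by all three matchings, and conjugate $\delta_3$ by $(p\ q)$. This switch raises the degrees of the $1$-vertex and the $2$-vertex of $p$ to $a_1$ and $a_2$. Now $\delta_3p=q'$, and $\{q,q'\}$ is still a face of degree $1$. A twist at $p$ raises the degree of the face of $p$ to $a_3$.
\end{proof}

\section{Data with long faces}\label{sec:long}

\begin{prop}\label{long}
Consider a sequence of data whose sizes $n$ tend to infinity and such that $\chi\leq-\eps n$, for a fixed $\eps>0$. Suppose that $m_d(\lambda^3)$ is bounded for each $d\geq2$. Then one of these data is the type of a non-orientable hypermap.
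\end{prop}

The proof occupies this section. We pass to subsequences freely, and we always assume that $n$ is large.

\subsection{Choice of constants}
We may assume that the limits $\rho_i(d)=\lim d\,m_d(\lambda^i)/n$ exist for all $i$ and $d$. Put $\rho_i(\infty)=1-\sum_d\rho_i(d)$. Since $\ell(\lambda^i)/n$ tends to $\sum_d\rho_i(d)/d$, we have
\begin{equation}\label{density}
\sum_{i=1}^3\sum_{d\geq1}\frac{\rho_i(d)}{d}\leq1-\eps.
\end{equation}
Call the colour $i$ \emph{open} if $\rho_i(\infty)>0$, and \emph{closed} otherwise. In an open colour the largest part tends to infinity. By hypothesis $\rho_3(d)=0$ for $d\geq2$, and $\rho_3(1)<1$ by \eqref{density}. So colour $3$ is open. Let $O$ be the set of the other open colours. We may assume that $O$ is $\emptyset$, $\{1\}$ or $\{1,2\}$.

For each closed colour $i$, choose $a_i\geq2$ with $\rho_i(a_i)>0$. By \eqref{density} this is possible, and we can avoid $a_1=a_2=2$. For each open colour put $a_i=7$. Then $\sum1/a_i<1$.

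We now choose the following constants, in this order.
\begin{itemize}
\item $M_0\geq24$ is a multiple of $a_i$ for each closed $i$. We put $g=0$ if $O=\emptyset$ and $g=M_0$ otherwise. The integers $e=M_0+g+1$ and $e'=e+M_0$ are coprime.
\item $10\beta$ is the minimum of $\eps$, of the $\rho_i(a_i)$ for closed $i$, and of the $\rho_i(\infty)$ for open $i$. We put $\eta=\beta/(4e')$.
\item $Z\geq3ee'$ is an integer such that $\sum_{Z\leq d<\infty}\rho_i(d)<\eta$ for all $i$. A part is \emph{small} if it is less than $Z$, and \emph{large} otherwise. We put $M=Z!$.
\item $r\geq1/\beta$ is an integer such that, with $W=rM+g+1$,
\begin{equation}\label{r}
rM\geq(1-\beta)W\qquad\text{and}\qquad\frac{1-\eps}{1-2\beta}\,rM+3M+4\leq rM.
\end{equation}
\end{itemize}
In a closed colour, the large parts have total size at most $\eta n$.

\subsection{Segments}
A \emph{segment} is a family of hypermaps of bounded size. Each of their vertices is either \emph{whole}, in which case it uses up a part of $D$ of the same colour and degree, or a \emph{fragment}, which will later be absorbed into a large part. Fragments occur only in open colours. Unless we say otherwise, the vertices of a closed colour $i$ are whole and have degree $a_i$.

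The \emph{length} of a segment is $1$ plus the sum of the sizes of its hypermaps. For open $i$, its \emph{$i$-weight} is $1$ plus the sum of the degrees of its fragments of colour $i$.

Every segment contains a \emph{core}, given by Lemma \ref{hook}. The core has exactly one fragment of each colour $i\in O$. Its long face is a fragment, and so are some of its faces of degree $1$, called \emph{dummies}.

If $O\neq\emptyset$, every segment also contains a \emph{gadget}. For each $i\in O$, the gadget has a single $i$-vertex and two faces $y_i,z_i$ with $z_i$ of degree $1$, and these are all fragments. Except in the special segment below, it has size $g$ and no other face. It exists by Lemma \ref{hook} with colours $1$ and $3$ exchanged, since $g\geq24$ gives $\chi\leq0$.

There are three kinds of segments.

\smallskip\noindent\emph{Fine segments.} The core has size $Q=M_0$ or $Q=2M_0$. It has a single $i$-vertex for $i\in O$, and two faces: the long face and a dummy. It has at most $5Q/6+4\leq Q$ vertices, so it exists. The length and all the weights of the segment equal $e$ or $e'$. The numbers of fine segments will be fixed later.

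\smallskip\noindent\emph{Coarse segments.} A \emph{bundle} is a group of $M/d$ small parts of the same colour, all equal to $d$. Form as many bundles as possible, with two exceptions: we do not bundle the parts $a_i$ of a closed colour $i$, nor the parts larger than $1$ of colour $3$. The other small parts that remain unbundled, and the small parts larger than $1$ of colour $3$, are called \emph{leftovers}. Their number is bounded.

Put $N_c=\lfloor(1-\beta)n/W\rfloor$. In each colour take $rN_c$ \emph{slots} of size $M$. By \eqref{r}, their total size lies between $(1-2\beta)n$ and $(1-\beta)n$. The bundles of a colour have total size at most $(1-9\beta)n$, so we can put each of them in a slot. In a closed colour, we fill the remaining slots with bundles of parts $a_i$; there are enough of these because $\eta<\beta$. In an open colour, the remaining slots are left \emph{blank}. There are at least $7\beta n/M\geq N_c$ blank slots.

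In each colour, sort the slots by decreasing number of parts and deal them cyclically to $N_c$ cores. Each core receives $r$ slots, including a blank one in each open colour. Its number of parts in this colour exceeds the average by at most $M$.

The parts in the slots are the whole vertices of the core. For $i\in O$, the blank slots are merged into one fragment. In colour $3$, they are merged and then divided into the long face and one dummy. The core has size $rM$, and its number of vertices is at most
$$\frac{(1-\eps)n}{N_c}+3M+4\leq rM$$
by \eqref{r}. So it exists by Lemma \ref{hook}. Each coarse segment has length $W$.

\smallskip\noindent\emph{The special segment.} Let $J$ be the list of the leftovers of colour $3$, and let $Q^*$ be a large constant multiple of $2M_0$. The core has size $Q^*$. In a colour $i\in O$, it consists of all the leftovers of that colour and one fragment. Its faces are the long face and $h$ dummies.
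\begin{itemize}
\item If $O\neq\emptyset$, we take $h=3$. The gadget has size $Q^*$, and its faces are the $y_i$, the $z_i$, and the parts of $J$ as whole faces.
\item If $O=\emptyset$, we take $h=3+\ell(J)$. For each part $c$ of $J$, the segment contains an \emph{appendage} of size $Q^*$ with two faces: a whole face of degree $c$, and a fragment of degree $Q^*-c$, its long face.
\end{itemize}
For $Q^*$ large, the core and the gadget exist by Lemma \ref{hook}. The appendages have even $\chi$ and exist by Proposition \ref{rooted}(1). We denote by $W^*$ the length of the special segment.

\subsection{Distributing the segments among the large parts}
Put
$$R=n-N_cW-W^*=\beta n+O(1).$$
Fix an open colour $i$. All its small parts have been used as whole vertices. Hence the sum of its large parts exceeds the total $i$-weight of the coarse and special segments by exactly $R$.

We assign these segments to the large parts of colour $i$. The \emph{room} of a part is its size minus the total $i$-weight assigned to it, and we keep every room at least $3ee'$. This holds initially because $Z\geq3ee'$. The special segment goes to the largest part. The coarse segments are then placed one at a time.

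If this process got stuck, every large part $L$ would have room at most $\min(L,3ee'+W)$. For any constant $Z'>Z$, the total room would then be at most
$$n\sum_{Z\leq d<Z'}\rho_i(d)+\frac{(3ee'+W)n}{Z'}+o(n).$$
This is less than $\eta n$ when $Z'$ is large. But the total room is always at least $R>\eta n$. So all the segments can be placed. We are left with rooms $R_L\geq3ee'$, of sum $R$.

We fill these rooms with fine segments. Write $R_L=eu_L+e'v_L$ with $u_L\geq0$ and $0\leq v_L<e$. The sum $V_i=\sum_Lv_L$ is at most $eR/(3ee')$. It satisfies $e'V_i\equiv R\pmod e$, so its residue modulo $e$ does not depend on $i$.

The exchange $(u_L,v_L)\to(u_L-e',v_L+e)$ increases $V_i$ by $e$. In the part $L$, the number of possible exchanges is
$$\Big\lfloor\frac{u_L}{e'}\Big\rfloor\geq\frac{R_L}{ee'}-2\geq\frac{R_L}{3ee'}.$$
So at least $R/(3ee')$ exchanges are available in each open colour, and we can make all the $V_i$ equal. The sums $\sum_Lu_L$ are then equal too. We take these numbers of fine segments of the two lengths, and assign them accordingly in each open colour.

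Let $N$ be the total number of segments. Their lengths sum to $n$, and $N\geq R/e'>3\eta n$. In each open colour $i$, we have achieved the following.
\begin{equation}\label{weights}
\text{Each large part is the sum of the $i$-weights of its segments.}
\end{equation}
Moreover, each large part has at least $3e>7$ fine segments.

In a closed colour, the segments need whole parts of total size $n-N$. The bundled parts and the parts $a_i$ have total size at least $n-\eta n-O(1)>n-N$. So there are indeed enough parts $a_i$ for all the segments.

\subsection{The skeleton}
We define a datum $D_0$ of size $N$. In a closed colour, it consists of all the parts not used by the segments. In an open colour, it has one part for each large part $L$, equal to the number of segments assigned to $L$.

If the resulting $\chi$ is odd, we \emph{detach} the special segment. This means that we replace the part $t$ of colour $3$ which counts it by two parts $t-1$ and $1$, the latter counting the special segment alone. Thus $\chi(D_0)$ is even.

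In each colour $i$, the datum $D_0$ has boundedly many parts smaller than $a_i$. By Proposition \ref{rooted}(1), it is realized by permutations of a set $X$. The associated hypermap on $X\sqcup\hat X$ is the \emph{skeleton}. Each of its vertices of degree $t$ has $t$ points in $X$ and $t$ points in $\hat X$.

For each open colour $i$, choose a bijection $S\mapsto p_i(S)$ from the set of segments to $X$, such that $p_i(S)$ lies in the $i$-vertex that counts $S$.

\subsection{The final gluing}
Take the disjoint union of the skeleton and all the segments. We list the operations attached to a segment $S$.

For each $i\in O$ we use two $i$-links. The first connects a point of the core, lying both in its fragment of colour $i$ and in its long face, to a point of $y_i$. Such a point exists by Lemma \ref{hook}. The second connects a point of $z_i$ to $p_i(S)$.

If $S$ is fine or coarse, choose a point $x$ in the long face of the core such that $\delta_3x$ lies in a face of degree $1$. We take this face as the dummy, call it $d_0$, and use the slit $(x,p_3(S))$.

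If $S$ is special, consider the graph on the faces of its core whose edges are the pairs of $\delta_3$. It is connected. Choose a spanning tree rooted at the long face, and a leaf $d_0$ other than the root. For each dummy $d$, let $x_d$ be the point of its parent such that $\{x_d,\delta_3x_d\}$ is the tree edge leading to $d$. We use the slit $(x_{d_0},p_3(S))$.

The \emph{partners} of the special segment are its appendages and, if it is detached, the core of one fine segment assigned to the same large part of colour $3$. The long face of a partner contains more than half of its points, so it contains a pair $\{q,\delta_3q\}$. To each partner we allot its own dummy $d\neq d_0$, and we use the slit $(x_d,q)$. For every remaining dummy $d\neq d_0$ we use the twist at $x_d$. By the choice of $h$ there is at least one twist.

We check the hypothesis of Lemma \ref{glue}. In a colour $i\in O$, the two fragments of $S$ form a path hanging from the $i$-vertex of $p_i(S)$. In colour $3$, the fragment $d_0$ hangs from the face of $\delta_3p_3(S)$, and $z_i$ hangs from the face of $p_i(S)$. All the other fragments of colour $3$ of $S$ form a tree, attached by one join to the face of $p_3(S)$. For the special segment this holds because a slit with a partner subdivides an edge of the spanning tree by the long face of that partner, while a twist reproduces an edge.

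When the special segment is detached, its tree also contains the long face of a fine core. This connects the two skeleton faces of degrees $t-1$ and $1$, which are distinct, and it happens only once. So the joins form a forest in every colour, and Lemma \ref{glue} gives a non-orientable hypermap.

It remains to compute its type. The whole vertices and the skeleton vertices of closed colours are not joined to anything. They give all the parts of the closed colours and the small parts of the open colours.

For $i\in O$, a skeleton $i$-vertex of degree $t$ receives the fragments of colour $i$ of its $t$ segments. Its new degree is the sum of their $i$-weights.

Now consider a skeleton face of degree $t$. As $S$ varies, $\delta_3p_3(S)$ runs through $\hat X$ and each $p_i(S)$ runs through $X$. So this face receives exactly $t$ faces $d_0$ and, for each $i\in O$, exactly $t$ faces $z_i$. We do not know from which segments they come, but they all have degree $1$. The face also receives all the other fragments of colour $3$ of its own $t$ segments. Its new degree is therefore the sum of their $3$-weights.

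In the detached case, the two faces that count the same large part are joined. By \eqref{weights}, we obtain exactly the large parts of the open colours. The hypermap has type $D$, and Proposition \ref{long} is proved. \qed

\section{Proof of Theorems \ref{main} and \ref{bounded}}\label{sec:proof}

Suppose that Theorem \ref{main} fails. Then there is a sequence of data, with sizes tending to infinity and $\chi\leq-\eps n$, none of which is the type of a non-orientable hypermap.

From each of them, remove non-empty realizable sub-data with $\chi\geq0$ for as long as possible. What remains is still not the type of a non-orientable hypermap. The removal increases neither $\chi$ nor $n$, so the inequality $\chi\leq-\eps n$ persists. The sizes still tend to infinity, because $n\geq-\chi$. We may thus assume that
\begin{equation}\label{reduced}
\text{our data contain no non-empty realizable sub-datum with $\chi\geq0$.}
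\end{equation}

After passing to a subsequence, each multiplicity $m_d(\lambda^i)$ is either bounded or tends to infinity. In the second case we say that $d$ is \emph{abundant} in colour $i$. By Proposition \ref{long} and the symmetry between the colours, every colour has an abundant size $d\geq2$. Let $a_i$ be the smallest one in colour $i$.

By \eqref{reduced} and Lemma \ref{small}(1), we have $\sum1/a_i<1$. By \eqref{reduced} and Lemma \ref{small}(2), the size $1$ is not abundant in any colour. So each $\lambda^i$ has boundedly many parts smaller than $a_i$.

Jones, Ma\v{c}aj and \v{S}ir\'a\v{n} \cite{JMS} proved that every triple with $\sum1/a_i<1$ is the type of a non-orientable regular hypermap. In particular, there is a non-orientable hypermap $H$ whose $i$-vertices all have degree $a_i$. Since the $a_i$ are abundant, we can remove the type of $H$ from our data when $n$ is large. The remainder is realizable by Corollary \ref{anyparity}. Its union with $H$ is non-orientable, a contradiction. This proves Theorem \ref{main}.

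For Theorem \ref{bounded}, start from counterexamples with parts at most $k$ and $\chi\to-\infty$, and reduce in the same way to \eqref{reduced}. Suppose that some colour has no abundant size $d\geq2$. Then it has $n-O(1)$ parts, while each other colour has at least $n/k$ parts. This contradicts $\chi<0$. So the $a_i$ exist, and the rest of the proof is unchanged. \qed

\section{Products of three double cosets}\label{sec:cover}

Let $v_\lambda=|K_\lambda|/|\B_n|$ be the number of $\B_n$-cosets in $K_\lambda$, and let $v=(2n-1)!!$ be the index of $\B_n$ in $\Sy_{2n}$.

\begin{cor}
Let $\eps>0$ and let $n$ be large. If $v_\lambda v_\mu v_\nu\geq v^{2+\eps}$, then $K_\lambda K_\mu K_\nu=\Sy_{2n}$ as sets. The exponent $2$ is optimal.
\end{cor}
\begin{proof}
By \cite[VII.2]{Ma}, $v_\kappa$ is $2^{n-\ell(\kappa)}$ times the number of permutations of cycle-type $\kappa$. The number of permutations of $[n]$ with $l$ cycles is the elementary symmetric function $e_{n-l}(1,\ldots,n-1)$, which is at most $2^nn^{n-l}$. Hence
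\begin{equation}\label{valency}
v_\kappa\leq4^nn^{n-\ell(\kappa)}.
\end{equation}

Let $\omega\in\Sy_{2n}$. There are at most $2^n$ double cosets, so the set $\omega K_\nu$ meets one, say $K_\kappa$, with $v_\kappa\geq2^{-n}v_\nu$. Since $v\geq n!$, we get $v_\lambda v_\mu v_\kappa\geq n^{(2+\eps/2)n}$ for $n$ large. By \eqref{valency},
$$\ell(\lambda)+\ell(\mu)+\ell(\kappa)\leq(1-\eps/3)n.$$
Theorem \ref{main} gives $K_\kappa\subset K_\lambda K_\mu$. As $K_\nu^{-1}=K_\nu$, it follows that $\omega\in K_\lambda K_\mu K_\nu$.

For optimality, take $\lambda=(1^n)$, $\mu=(n)$ and $\nu=(n-1,1)$. Then $v_\lambda v_\mu v_\nu=v^{2-o(1)}$, and the product does not contain the identity.
\end{proof}

\end{document}
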